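\documentclass[aps,prb,amsmath,amssymb,onecolumn]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Tr}{\mathop\mathrm{Tr}}
\newcommand{\Var}{\mathop\mathrm{Var}}
\newcommand{\osc}{\mathop\mathrm{osc}\nolimits}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\vk}{\varkappa}

\begin{document}

\title{The boson peak and Ioffe-Regel crossover\\ in an infinite random matrix solid with finite interaction radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the correlated Wishart model of an amorphous solid in which every bond couples a finite number $n$ of nearby atoms. The system is three-dimensional and infinite, and no mean-field approximation is made. For every interaction radius and every excess of bonds $0<\vk\le1$, we prove that the Young modulus $E_0$ is positive and that the integrated density of states obeys the Debye law with this modulus. For Gaussian bonds with large $n\vk^7$, we prove that $E_0=\Omega^2\vk$ up to a relative error $O\big((n\vk^7)^{-1/4}\big)$, although the solid contains arbitrarily soft regions. In this regime the model has a boson peak of height proportional to $\vk^{-1/2}$ above its true Debye level, and the phonon line ends at the Ioffe-Regel frequency of the random matrix theory. We also find the exact low-frequency exponent of quasilocalized vibrations in a finite sample. It equals $n-1$ for every value of the non-Gaussian parameter.
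\end{abstract}

\maketitle

\section{Introduction}

Sound waves in a glass survive only up to the Ioffe-Regel crossover. Higher vibrations, the \emph{diffusons}, carry energy without having a definite wavevector~\cite{Allen}. Near the crossover, the vibrational density of states (VDOS) exceeds the Debye level and forms the \emph{boson peak}~\cite{Shintani}. The effective medium theory relates both effects to the excess $\vk$ of bonds over degrees of freedom. It predicts that the elastic modulus and the crossover frequency are proportional to $\vk$, and that the height of the peak is proportional to $\vk^{-1/2}$~\cite{Wyart,DeGiuli}.

Conyuh and Beltukov~\cite{CB} obtained these laws, together with the dynamical structure factor (DSF), from a correlated Wishart ensemble $\hat M=\hat A\hat A^T$ that encodes stability and translational invariance. In their solvable ensemble each bond involves all atoms of the sample. They also introduced a model with bonds of finite radius $R$, extending Ref.~\cite{BKP}, and observed numerically that it approaches the solvable one as $R$ grows. The theory has since been applied to viscoelasticity~\cite{CB2}, composites~\cite{CSB}, and general local correlations~\cite{Babin}. These extensions rest on self-consistent equations that neglect nonplanar diagrams.

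For finite $R$, this approximation is hard to control at zero frequency. An infinite solid contains arbitrarily large regions with no excess bonds, and local deformations of arbitrarily small energy. No inequality $\hat M\ge c\langle\hat M\rangle$ with $c>0$ holds. General comparison theorems for Gaussian matrices~\cite{BBH} require either a bound on the system size or a positive distance from the spectrum. Homogenization theorems for degenerate networks~\cite{FHS} assume pair springs of positive stiffness. However, the boson peak is measured against the Debye level, which is fixed precisely by the zero-frequency modulus of the infinite system.

In this work we solve this problem for the finite-radius model of Ref.~\cite{CB}. Our main results are the Debye law~(\ref{eq:Debye}), valid for every radius, and the two-sided estimate~(\ref{eq:main}) of the static modulus. To our knowledge, even the positivity of this modulus has not been proved before.

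Section~\ref{sec:model} defines the ensemble. In Section~\ref{sec:rigid} we show that its energy controls local strains. Sections~\ref{sec:VDOS} and~\ref{sec:DSF} treat the VDOS and the DSF, and Section~\ref{sec:Young} gives the static modulus. The boson peak and the Ioffe-Regel crossover follow in Section~\ref{sec:IR}. Section~\ref{sec:QLV} determines the exponent of quasilocalized vibrations. Section~\ref{sec:Disc} compares the results with earlier work and states their limits. The longer proofs are given in the Appendices.

\section{Correlated Wishart ensemble with finite radius}\label{sec:model}

We consider scalar displacements $u_x$ of unit masses on a periodic cubic lattice with $N=L^3$ sites. The lattice constant and the frequency scale $\Omega$ of Ref.~\cite{CB} are set to one. For an integer $R\ge1$, let $\mathcal B$ be the set of lattice vectors of length at most $R$. It contains $n$ sites and $m$ nearest-neighbor edges of each of the three directions. Both numbers are of order $R^3$, and $n=7$ for $R=1$.

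A bond $k$ with center $x_k$ is a column $A_k$ of the $N\times K$ matrix $\hat A$. It is defined by
\begin{equation}
    A_k\cdot u=\frac1{\sqrt m}\sum_{e\in k}\xi_{ke}\nabla_eu ,   \label{eq:bond}
\end{equation}
where $e\in k$ runs over the edges of the ball $x_k+\mathcal B$, and $\nabla_eu$ is the difference of $u$ across $e$. Each site is the center of one \emph{main} bond. Independently, with probability $0<\vk\le1$, it is also the center of one \emph{additional} bond. Twice the energy of the bonds centered in a set $D$ is
\begin{equation}
    W(u;D)=\sum_{x_k\in D}(A_k\cdot u)^2 .
\end{equation}

The numbers $\xi_{ke}$ are independent and have unit variance. In Sections~\ref{sec:DSF}--\ref{sec:IR} they are Gaussian. Elsewhere they may have any common density that is even, bounded, and bounded below near zero, with sub-Gaussian tails. This includes the distributions of Ref.~\cite{CB} for every value of the non-Gaussian parameter $b$. The letters $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $R$, $\vk$, or $L$ unless we say so.

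The covariance of a bond is $\hat C_k=m^{-1}\sum_{e\in k}\nabla_e^T\nabla_e$. The prefactor in Eq.~(\ref{eq:bond}) is chosen so that $\langle\hat M\rangle=(1+\vk)\hat C$, where $\hat C$ is the lattice Laplacian with eigenvalues $\omega_0^2({\bf q})=4\sum_\alpha\sin^2(q_\alpha/2)\le12$.

Let $v$ be a normalized plane wave and $\mathcal F({\bf q},\omega)d\omega$ its averaged spectral measure. The DSF is $S=k_BTq^2\mathcal F/\omega^2$. The mean of $\mathcal F$ over the Brillouin zone is the VDOS $g(\omega)$, and $\mathcal N(\omega)$ denotes its integral from $0$ to $\omega$. The moments $\langle v^*\hat M^jv\rangle$ do not depend on $L$ once $L$ is large. They are at most $(C_Rj)^j$, with $C_R$ depending on $R$, because each is a sum over lattice paths of products of $2j$ elements of $\hat A$. Hence these measures have limits as $L\to\infty$, and the limits are the same if exactly $\vk N$ additional bonds are placed at random. Except in Section~\ref{sec:QLV}, all results refer to this limit, which is taken first.

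For $\eta>0$ and ${\bf q}\ne0$, we define the exact Young modulus $E({\bf q},\eta)>0$ at imaginary frequency by
\begin{equation}
    G_{\bf q}=\int\frac{\mathcal F({\bf q},\omega)\,d\omega}{\eta+\omega^2}
    =\frac1{\eta+E({\bf q},\eta)\,\omega_0^2({\bf q})}.   \label{eq:Gq}
\end{equation}
In the long-range ensemble of Ref.~\cite{CB}, this modulus equals the positive solution $\gamma(\eta)$ of
\begin{equation}
    \gamma=\vk+I(\gamma),\qquad I(\gamma)=\int\frac{d{\bf q}}{(2\pi)^3}\frac{\eta}{\eta+\gamma\omega_0^2({\bf q})}.   \label{eq:RMT}
\end{equation}
We will also need the constant $a^2=(2\pi)^{-3}\int d{\bf q}/\omega_0^2({\bf q})\approx0.2527$.

\section{Local rigidity}\label{sec:rigid}

A bond constrains only one combination of $n$ displacements, so a small energy need not imply a small strain. We first show that it does so in almost every large cube. For a cube $\Lambda$ of side $\ell$, let $j\Lambda$ be the concentric cube of side $j\ell$. Write $\osc_Du=\max_Du-\min_Du$, and let $\chi(\Lambda)\le\infty$ be the least constant such that
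\begin{equation}
    \osc_{3\Lambda}u\le\chi(\Lambda)\,W(u;5\Lambda)^{1/2}\quad\text{for all }u.   \label{eq:chi}
\end{equation}
In Appendix~\ref{app:cube} we prove that, for $\ell\ge CR^4/\vk$,
\begin{equation}
    \Prob(\chi=\infty)\le e^{-c\vk\ell^3/R^3},\qquad
    \Prob(e^{\ell^4}<\chi<\infty)\le e^{-\ell}.   \label{eq:rigid}
\end{equation}

To treat the exceptional cubes, we use two standard facts about percolation. Tile the lattice by blocks of side $\ell$. Suppose that each block $\Lambda$ is declared good or bad according to the bonds centered in $5\Lambda$, and is bad with a small probability $p$. Two blocks \emph{touch} if they share at least a corner. Let $S$ be the cluster of touching bad blocks that contains a given block; it is empty if that block is good. There are at most $C^j$ such sets of $j$ blocks, and each contains at least $j/125$ mutually independent blocks. Therefore
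\begin{equation}
    \Prob(|S|\ge j)\le(Cp^{1/125})^j.   \label{eq:Peierls}
\end{equation}
Next, split the complement of a finite cluster $S$ into components connected through faces. In each component, the blocks that touch $S$ form a connected set~\cite{Timar}. We call it a \emph{shell} of $S$. All its blocks are good.

In Appendix~\ref{app:soft} we bound the displacements inside a bad cluster in terms of those on its outer shell. This gives random weights $w_e>0$ and finite radii $r_e$, which are stationary (statistically translation invariant), such that
\begin{equation}
    \sum_ew_e(\nabla_eu)^2\le W(u;D),\qquad\langle w_e^{-2}\rangle<\infty.   \label{eq:Korn}
\end{equation}
Here $u$ and $D$ are arbitrary, and the sum runs over the edges whose $r_e$-neighborhood lies in $D$. Thus, for every $R$ and $\vk$, the many-body system is stiffer than a network of ordinary positive springs, few of which are weak.

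\section{Vibrational density of states}\label{sec:VDOS}

The static modulus is the energy of a uniform strain ${\bf h}$ after nonaffine relaxation:
\begin{equation}
    E_0|{\bf h}|^2=\inf_\phi\mathcal E({\bf h}\cdot x+\phi),\qquad\mathcal E(u)=\langle W(u;\{0\})\rangle.   \label{eq:E0}
\end{equation}
The infimum is over stationary fields $\phi_x$ that depend on finitely many bonds around $x$ and have finite moments of all orders. It is a quadratic form in ${\bf h}$, and cubic symmetry makes this form isotropic.

Our first main result is that, \emph{for every $R\ge1$ and $0<\vk\le1$},
\begin{equation}
    E_0>0,\qquad\lim_{\omega\to0}\frac{\mathcal N(\omega)}{\mathcal N_D(\omega)}=1,\qquad
    \mathcal N_D(\omega)=\frac{\omega^3}{6\pi^2E_0^{3/2}}.   \label{eq:Debye}
\end{equation}

To prove it, we divide the system into cubes $\Lambda$ whose side $\ell$ is a power of two. Let $\lambda_i^+$ be the eigenvalues of $W$ on displacements supported in $\Lambda$ at distance more than $2R$ from its faces. For $0<t<1$, let $\lambda_i^-$ be the eigenvalues of the form
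\begin{equation}
    (1-t)\sum_{x_k+\mathcal B\subset\Lambda}(A_k\cdot u)^2+t\sum_{e\subset\Lambda}w_e(\nabla_eu)^2   \label{eq:free}
\end{equation}
on all displacements in $\Lambda$. The second term removes the floppy modes created by cutting out the cube. The min-max principle and Eq.~(\ref{eq:Korn}) give
\begin{equation}
    \big\langle\#\{\lambda_i^+<\omega^2\}\big\rangle\le\ell^3\mathcal N(\omega)\le\big\langle\#\{\lambda_i^-\le\omega^2\}\big\rangle.   \label{eq:bracket}
\end{equation}
Cubes with an edge whose $r_e$-neighborhood reaches the boundary of the sample do not contribute, since their fraction vanishes as $L\to\infty$.

Let $\mu_i^+$ and $\mu_i^-$ be the Dirichlet and Neumann eigenvalues of the Laplacian in the unit cube. Appendix~\ref{app:hom} shows that, almost surely,
\begin{equation}
    \limsup_{\ell\to\infty}\ell^2\lambda_i^+\le E_0\mu_i^+,\qquad
    \liminf_{\ell\to\infty}\ell^2\lambda_i^-\ge(1-t)E_0\mu_i^-.   \label{eq:hom}
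\end{equation}

It remains to exclude a large contribution from rare cubes. We use the subdivision method of Birman and Solomyak~\cite{BS}. If $u$ has zero mean on a cube $V$, the Sobolev and H\"older inequalities give
\begin{equation}
    \sum_Vu^2\le C\Big(\sum_V|\nabla u|^{6/5}\Big)^{5/3}\le\beta_V\sum_Vw(\nabla u)^2,\qquad
    \beta_V^2=C|V|^{1/3}\sum_Vw^{-2}.
\end{equation}
Starting from $\Lambda$, split a cube into eight whenever $\omega^2\beta_V\ge t$. On nonzero displacements with zero mean in each final cube, the form~(\ref{eq:free}) exceeds $\omega^2|u|^2$. The number of splittings is at most $\sum_V\omega^4\beta_V^2/t^2$, summed over all dyadic subcubes. Hence
\begin{equation}
    \#\{\lambda_i^-\le\omega^2\}\le1+\frac{C(\omega\ell)^4}{t^2}\,\frac1{\ell^3}\sum_{e\subset\Lambda}w_e^{-2}.   \label{eq:count}
\end{equation}

Let $\omega\to0$ with $T\le\omega\ell<2T$. The right side of Eq.~(\ref{eq:count}) is uniformly integrable by Eq.~(\ref{eq:Korn}), so Eq.~(\ref{eq:hom}) may be used under the averages in Eq.~(\ref{eq:bracket}). If $E_0$ were zero, the left side of Eq.~(\ref{eq:bracket}) would diverge while the right side stayed bounded. Thus $E_0>0$. For both boundary conditions, $\#\{\mu_i^\pm\le\mu\}\sim\mu^{3/2}/6\pi^2$ at large $\mu$. Taking $T\to\infty$ and then $t\to0$ proves Eq.~(\ref{eq:Debye}).

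\section{Dynamical structure factor}\label{sec:DSF}

The DSF is determined by $E({\bf q},\eta)$ through Eq.~(\ref{eq:Gq}). We show that, \emph{for all ${\bf q}\ne0$ and $C(n\vk)^{-1/2}\le\eta\le1$},
\begin{equation}
    \left|\frac{E({\bf q},\eta)}{\gamma(\eta)}-1\right|\le\frac{C}{\eta\sqrt{n\vk}}.   \label{eq:dynamic}
\end{equation}
The tools are Gaussian integration by parts and variance inequalities, as is usual in random matrix theory~\cite{PS}. We arrange them so that the error does not grow as $q\to0$.

Consider first any matrix $\hat A$ with independent centered Gaussian columns whose covariances satisfy $\|\hat C_k\|\le\delta$. Put $\hat G=(\hat M+\eta)^{-1}$ and $Q_k=1-A_k^T\hat GA_k\in(0,1]$. Integration by parts in $\langle\hat M\hat G\rangle$ gives
\begin{equation}
    1-\eta\langle\hat G\rangle=\Big\langle\sum_kQ_k\hat C_k\hat G\Big\rangle-\langle\hat T\rangle,\qquad
    \hat T=\sum_k\hat C_k\hat GA_kA_k^T\hat G.   \label{eq:IBP}
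\end{equation}
Since $|v^*\hat C_k\hat GA_k|^2\le v^*\hat C_k\hat G\hat C_kv\le(\delta/\eta)v^*\hat C_kv$ for any vector $v$, we have
\begin{equation}
    |v^*\hat Tv|^2\le\frac\delta\eta\Big(\sum_kv^*\hat C_kv\Big)\,v^*\hat G\hat M\hat Gv.   \label{eq:T}
\end{equation}
The $Q_k$ are the diagonal elements of $\hat Q=\eta(\hat A^T\hat A+\eta)^{-1}$. From $\|\hat A\hat Q\|\le\sqrt\eta/2$ we get $\|d\hat Q\|\le\|d\hat A\|/\sqrt\eta$. The Gaussian Poincar\'e inequality then yields
\begin{equation}
    \Var Q_k\le\delta/\eta.   \label{eq:VarQ}
\end{equation}

We apply these relations to our model at fixed positions of the bonds, with $\delta=12/m$, and then average over the positions. We have $\sum_kQ_k\hat C_k=\sum_e\gamma_e\nabla_e^T\nabla_e$, where $\gamma_e=m^{-1}\sum_{k\ni e}Q_k$ contains at most $2m$ terms. The identity $\sum_kQ_k=K-N+\eta\Tr\hat G$ fixes the mean:
\begin{equation}
    \bar\gamma=\langle\gamma_e\rangle=\vk+\frac\eta N\sum_{\bf q}G_{\bf q}.   \label{eq:Maxwell}
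\end{equation}

At fixed positions, $\Var\gamma_e\le4\delta/\eta$. Now insert an additional bond $A_l$ at a vacant site. Each $Q_k$ increases by $(A_k^T\hat GA_l)^2/(1+A_l^T\hat GA_l)$. These increments add up to at most one, because $\hat G\hat M\hat G\le\hat G$. So the change $\Delta_l$ of $\gamma_e$, averaged over all $\xi$, lies between $0$ and $2/m$. Averaging first over $A_l$ and summing over vacant sites, we also get
\begin{equation}
    \sum_l\Delta_l\le1+\frac1m\sum_{k\ni e}\langle A_k^T\hat G\hat C\hat GA_k\rangle_\xi\le1+\frac{24}\eta.
\end{equation}
By the Efron-Stein inequality, the positions contribute at most $\vk\langle\sum_l\Delta_l^2\rangle$ to the variance. In total, $\Var\gamma_e\le C/(m\eta)$.

Let $v$ be a plane wave and write $E=E({\bf q},\eta)$. By translational invariance, $\langle\hat G\rangle v=G_{\bf q}v$. Also $1-\eta G_{\bf q}=E\omega_0^2G_{\bf q}$. The relation $\hat G\hat M\hat G+\eta\hat G^2=\hat G$ therefore gives
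\begin{equation}
    \langle v^*\hat G\hat M\hat Gv\rangle+\eta\big\langle|\hat Gv-G_{\bf q}v|^2\big\rangle=E\omega_0^2G_{\bf q}^2,   \label{eq:Ward}
\end{equation}
while Eq.~(\ref{eq:IBP}) becomes
\begin{equation}
    (E-\bar\gamma)\omega_0^2G_{\bf q}
    =\sum_e\big\langle(\gamma_e-\bar\gamma)(\nabla_ev)^*\nabla_e(\hat Gv-G_{\bf q}v)\big\rangle-\langle v^*\hat Tv\rangle.
\end{equation}
By the Cauchy-Schwarz inequality and Eqs.~(\ref{eq:T}) and~(\ref{eq:Ward}), the right side is at most $C\sqrt E\,\omega_0^2G_{\bf q}/(\eta\sqrt m)$ in magnitude. Hence $|\sqrt E-\sqrt{\bar\gamma}|\le C/(\eta\sqrt m)$. Since $\bar\gamma\ge\vk$, we obtain $E=\bar\gamma(1+O(\epsilon))$ with $\epsilon=1/(\eta\sqrt{n\vk})$.

In the limit $L\to\infty$, Eq.~(\ref{eq:Maxwell}) now gives $\bar\gamma-\vk-I(\bar\gamma)=O(\epsilon\bar\gamma)$. The left side vanishes at $\gamma(\eta)$ and has slope at least one. Thus $\bar\gamma=\gamma(1+O(\epsilon))$, which proves Eq.~(\ref{eq:dynamic}).

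\section{Static Young modulus}\label{sec:Young}

The estimate~(\ref{eq:dynamic}) fails as $\eta\to0$, where rare soft regions come into play. Our second main result is that they nevertheless have little effect on the modulus. \emph{There are absolute constants $c$ and $C$ such that}
\begin{equation}
    \left|\frac{E_0}{\vk}-1\right|\le C\theta\qquad\text{whenever}\qquad\theta\equiv(n\vk^7)^{-1/4}\le c.   \label{eq:main}
\end{equation}

\subsection{Upper bound}

Let $\alpha_k$ be the extension~(\ref{eq:bond}) of bond $k$ in the linear field $u=x_1$. Take ${\bf q}$ along the first axis, and regard $\nu_q=\omega^2\mathcal F({\bf q},\omega)d\omega/\omega_0^2({\bf q})$ as a measure in $\lambda=\omega^2$. For a plane wave,
\begin{equation}
    A_k\cdot v=N^{-1/2}e^{i{\bf q}\cdot x_k}\big(iq\alpha_k+O(q^2|A_k|)\big).
\end{equation}
As $q\to0$, the $j$th moment of $\nu_q$ therefore tends to the average of $\alpha^T(\hat A^T\hat A)^j\alpha$ per site. For $j\ge1$ it remains bounded by $(C_Rj)^j$. Hence $\nu_q$ converges to a measure $\nu$ that has these moments and an exponential tail.

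For any polynomial $P$, the field $\phi=-P(\hat M)\hat A\alpha$ is admissible in Eq.~(\ref{eq:E0}), and $\mathcal E(x_1+\phi)=\int(1-\lambda P(\lambda))^2d\nu$. Polynomials are dense in $L^2(\lambda^2d\nu)$, so
\begin{equation}
    E_0\le\nu(\{0\})\le\lim_{q\to0}\int\frac{\eta\,d\nu_q}{\eta+\lambda}
    =\lim_{q\to0}\eta G_{\bf q}E({\bf q},\eta)\le\sup_{\bf q}E({\bf q},\eta).
\end{equation}
Choose $\eta=\theta\vk^2$. The error in Eq.~(\ref{eq:dynamic}) is then $C\theta\vk$, and Eq.~(\ref{eq:RMT}) gives $\gamma\le\vk+a^2\eta/\vk$. Thus $E_0\le(1+C\theta)\vk$.

\subsection{Lower bound}

We use blocks of side $\ell=R^{23}$. For a block $\Lambda$, let $\Lambda^+$ be the cube obtained by adding one layer of sites. Let $F(u)=\sum_{x\in\Lambda}(u_{x+{\bf e}_1}-u_x)$ be the total strain of the block. Appendix~\ref{app:block} constructs a nonrandom weight $\psi\ge0$ on $5\Lambda$, with $\sum_x\psi(x)\le(1+\theta)\ell^3$, and defines good blocks. A block is bad with probability $p\le\exp(-cn^{1/4})$. In a good block, every $u$ satisfies
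\begin{equation}
    F(u)^2\le(1+C\theta)\frac{\ell^3}{\vk}W_\psi(u),\qquad
    (\osc_{\Lambda^+}u)^2\le\ell^2W_\psi(u),   \label{eq:good}
\end{equation}
where $W_\psi(u)=\sum_k\psi(x_k)(A_k\cdot u)^2$.

Take any admissible field $u=x_1+\phi$, with energy $\mathcal E$. By stationarity, $\langle F\rangle=\ell^3$ and $\langle W_\psi\rangle\le(1+\theta)\ell^3\mathcal E$. The good blocks contribute
\begin{equation}
    |\langle F\,1_{\rm good}\rangle|\le(1+C\theta)\,\ell^3\sqrt{\mathcal E/\vk}.   \label{eq:Fgood}
\end{equation}

We next show that the strain cannot concentrate in bad blocks. Averaging $F$ over each bad cluster does not change its mean:
\begin{equation}
    \langle F\,1_{\rm bad}\rangle=\Big\langle\frac{1_{\rm bad}}{|S|}\sum_{i\in S}F_i\Big\rangle,
\end{equation}
where $i$ labels the blocks. The sites of $S$ form at most $|S|\ell^2$ maximal segments parallel to ${\bf e}_1$. On each segment the sum telescopes to two end values of opposite signs. Each end lies in $\Lambda_i^+$ for a block $i$ of some shell.

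Every finite component of the complement of $S$ receives equally many positive and negative ends, since a line that enters it must leave it. The same then holds for the infinite component. We can therefore pair the ends within each shell. Since the shells are connected,
\begin{equation}
    \frac1{|S|}\Big|\sum_{i\in S}F_i\Big|\le\ell^2\sum_{i\in\partial S}\osc_{\Lambda_i^+}u,
\end{equation}
where $\partial S$ is the union of the shells. The Cauchy-Schwarz inequality and Eqs.~(\ref{eq:good}) and~(\ref{eq:Peierls}) now give
\begin{equation}
    |\langle F\,1_{\rm bad}\rangle|\le\ell^3\sqrt{2\ell^3\mathcal E}\sum_i\Prob(i\in\partial S)^{1/2}
    \le C\ell^{9/2}p^{1/250}\sqrt{\mathcal E}\le\theta\ell^3\sqrt{\mathcal E}.   \label{eq:Fbad}
\end{equation}
The last step holds because $n^{-1/4}\le\theta\le c$, so that $R$ is large and $p$ is smaller than any fixed power of $1/R$.

Adding Eqs.~(\ref{eq:Fgood}) and~(\ref{eq:Fbad}), we find $1\le(1+C\theta)\sqrt{\mathcal E/\vk}$ for every $\phi$. This completes the proof of Eq.~(\ref{eq:main}).

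\section{Ioffe-Regel crossover and the boson peak}\label{sec:IR}

Consider any sequence of infinite finite-radius systems with
\begin{equation}
    \vk\to0,\qquad n\vk^7\to\infty.   \label{eq:regime}
\end{equation}
Following Ref.~\cite{CB}, define $\omega_c=\vk/2a$ and $q_c=\sqrt{\vk/2a^2}$. We use the reduced variables $\tilde\omega=\omega/\omega_c$, $\tilde q=q/q_c$, and $y=\eta/\omega_c^2$, and put $r=\sqrt{1+y}$.

At fixed $y>0$, the error in Eq.~(\ref{eq:dynamic}) vanishes. Since $\eta/\gamma\to0$, Eq.~(\ref{eq:RMT}) reads $\gamma=\vk+(a^2+o(1))\eta/\gamma$, and so $\gamma/\vk\to(1+r)/2$. At fixed $\tilde q>0$ it follows that
\begin{equation}
    \int\frac{\mathcal F\,d\omega}{y+\tilde\omega^2}\to\frac1{(1+r)(r-1+\tilde q^2)},\qquad
    \frac1\vk\int\frac{d\mathcal N}{y+\tilde\omega^2}\to\frac1{2(1+r)}.   \label{eq:St}
\end{equation}
Both limits vanish as $y\to\infty$. By the continuity theorem for Stieltjes transforms, the measures converge weakly on bounded ranges of $\tilde\omega$. Their limits are obtained by inverting Eq.~(\ref{eq:St}).

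\subsection{Phonon frequency range}

For $\tilde\omega<1$, the only singularity of the first transform is the pole $r=1-\tilde q^2$. It is present for $\tilde q<1$ and gives
\begin{equation}
    \omega_c\mathcal F\to\frac{2(1-\tilde q^2)}{2-\tilde q^2}\,\delta\Big(\tilde\omega-\tilde q\sqrt{2-\tilde q^2}\Big).
\end{equation}
Thus the finite-radius model has a phonon line whose width is negligible compared with its frequency. By Eq.~(\ref{eq:main}), its initial slope $\sqrt\vk$ agrees with the velocity $\sqrt{E_0}$ in the Debye law. The line loses all its weight at $q=q_c$, $\omega=\omega_c$. This is the Ioffe-Regel crossover.

\subsection{Diffuson frequency range}

For $\tilde\omega>1$, the branch cut of $r$ gives a continuum with no sharp line:
\begin{equation}
    \omega_c\mathcal F\to\frac{2\tilde q^2\sqrt{\tilde\omega^2-1}}{\pi\tilde\omega\,(\tilde\omega^2-2\tilde q^2+\tilde q^4)},\qquad
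    \frac{\mathcal N}{\vk}\to\frac1\pi\Big(\sqrt{\tilde\omega^2-1}-\arccos\frac1{\tilde\omega}\Big).
\end{equation}
These functions are the small-$\vk$ forms of the long-range solution~\cite{CB}. Equations~(\ref{eq:Debye}) and~(\ref{eq:main}) allow us to compare them with the true Debye level of the finite-radius solid:
\begin{equation}
    \sqrt\vk\,\frac{\mathcal N(\omega)}{\mathcal N_D(\omega)}\to
    48\pi a^3\,\frac{\sqrt{\tilde\omega^2-1}-\arccos(1/\tilde\omega)}{\tilde\omega^3}.   \label{eq:BP}
\end{equation}
For $0<\tilde\omega\le1$ the limit is zero. In each system of the sequence, $\mathcal N/\mathcal N_D$ starts from one at zero frequency. It reaches values of order $\vk^{-1/2}$ at frequencies of order $\omega_c$ and then decreases. This proves that the boson peak exists for bonds of finite radius.

In differential form, with $g_D=d\mathcal N_D/d\omega$, the ratio $\sqrt\vk\,g/g_D$ converges weakly to $16\pi a^3\sqrt{\tilde\omega^2-1}/\tilde\omega^3$. This curve has its maximum $32\pi a^3/(3\sqrt3)$ at $\omega_b=\sqrt{3/2}\,\omega_c$.

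\section{Quasilocalized vibrations}\label{sec:QLV}

In Ref.~\cite{CB}, the VDOS of small samples below the first phonon was fitted by $g_{\rm qlv}\sim\omega^s$. The fitted exponent decreased with $b$ and was close to $4$ for $R=1$, $b=5$. We now find the exponent in the limit $\omega\to0$.

Fix $L$, and place $K-N$ additional bonds at distinct random sites, with $n-2\le K-N\le N-n$. Assume that $L\ge2Rn$, or that $L\ge n$ is prime. This includes the case $R=1$, $L=7$, $\vk=0.5$ of Ref.~\cite{CB}. Let $\mathcal N_L(\omega)$ be the mean number of modes below $\omega$, not counting the uniform translation. Then, \emph{for small $\omega$},
\begin{equation}
    c\,\omega^n\le\mathcal N_L(\omega)\le C\omega^n|\ln\omega|^{K+N}.   \label{eq:QLV}
\end{equation}
In this section the constants may depend on $L$, $R$, and the distribution of $\xi$. Equation~(\ref{eq:QLV}) means that $s=n-1$. In particular, $s=6$ for $R=1$ and every $b$.

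The lower bound comes from one weakly coupled atom, a mechanism known for networks of pair springs~\cite{Stanifer}. With positive probability, no additional bond contains a given atom. Its row of $\hat A$ then has $n$ independent nonzero elements. With probability at least $c\omega^n$, all of them are below $\omega/(2\sqrt n)$ in magnitude. Displacing this atom then gives a mode below $\omega$.

For the upper bound we must exclude softer collective modes. We claim that any partition of the atoms into $j+1\ge2$ groups cuts at least $j+n-1$ bonds. If no group contains a whole ball, all $K\ge N+n-2$ bonds are cut, and the claim holds.

Otherwise, let $V^\circ$ be the set of centers of the balls contained in a group $V$. The number of cut main bonds is $\sum_V(|V|-|V^\circ|)$, and each term is at least one. If $V^\circ$ is nonempty, Kneser's theorem~\cite{Kneser} gives
\begin{equation}
    |V|\ge|V^\circ+\mathcal B|\ge|V^\circ|+|\mathcal B+H|-|H|,
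\end{equation}
where $H$ is the group of translations that preserve $V^\circ+\mathcal B$. If the points of $\mathcal B$ are distinct modulo $H$, then $|\mathcal B+H|-|H|\ge n-1$. If they are not, $H$ contains a nonzero vector with components at most $2R$ in magnitude, so $|H|\ge n$ by our assumption on $L$. Since $H$ is a proper subgroup, $\mathcal B$ meets at least two of its cosets, and the same bound holds. This proves the claim.

We may assume that all $|\xi_{ke}|\le|\ln\omega|$, since the opposite event is less probable than any power of $\omega$. Suppose that there is a mode below $\omega$. Shift and rescale it to have minimum $0$ and maximum $1$. Round its values to multiples of $t$, where $\omega\le t\le2\omega$ and $1/t$ is an integer. The resulting field satisfies $|A_k\cdot u|\le Ct|\ln\omega|$ for all $k$.

Order the atoms by the values of $u$. Round each of the $N-1$ successive gaps up to a number $d_i\in\{t,2t,4t,\dots\}$. The largest of these, $d_*$, is at least $1/N$. Since the gaps add up to one, at most $C(t/d_*)\prod_i(d_i/t)$ fields have a given order and given $d_i$.

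Let $D_k$ be the largest $d_i$ between the first and the last atom of bond $k$. If $D_k>t$, some edge of this bond has $|\nabla_eu|\ge cD_k$. The density of $\xi$ is bounded, so in all cases the condition on bond $k$ has probability at most $C|\ln\omega|\,t/D_k$.

For $t<z<d_*$, cut the ordered list at the $j(z)$ gaps with $d_i>z$. This cuts exactly the bonds with $D_k>z$, whose number we call $J(z)$. By the claim, $J(z)-j(z)\ge n-1$. Therefore
\begin{equation}
    \frac t{d_*}\prod_i\frac{d_i}t\prod_k\frac t{D_k}
    =\frac t{d_*}\exp\Big(-\int_t^{d_*}\big[J(z)-j(z)\big]\frac{dz}z\Big)\le\Big(\frac t{d_*}\Big)^n.
\end{equation}
There are at most $C|\ln\omega|^N$ choices of the order and of the $d_i$, and fewer than $N$ modes to count. The union bound gives the upper estimate in Eq.~(\ref{eq:QLV}).

\section{Discussion}\label{sec:Disc}

The scaling laws of Section~\ref{sec:IR} were predicted by the effective medium theory~\cite{Wyart,DeGiuli} and by the long-range Wishart ensemble~\cite{CB}. Convergence of the averaged resolvent at a fixed distance from the spectrum is also a known type of result~\cite{BBH}. The new step is the control of the zero-frequency limit at fixed $R$ in infinite volume. Equations~(\ref{eq:Debye}) and~(\ref{eq:main}) show that the limits $\omega\to0$ and $R\to\infty$ commute for the Debye coefficient. They bound the total effect on $E_0$ of everything that the planar approximation omits, including rare regions.

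Constraint counting alone does not imply these results. It is known that some two-dimensional isostatic lattices become rigid at any positive density of added springs~\cite{Ellenbroek,Zhang}. For the square lattice, however, the coherent potential approximation gives a shear modulus quadratic in this density~\cite{Mao}. A modulus linear in the excess of bonds was recently derived exactly for networks with independent random bond directions~\cite{Zaccone}. As noted there, such networks generally have no Euclidean embedding. The derivation reverses the sign of a constraint while keeping its affine extension fixed. This symmetry is absent in our model, where the same coefficients determine the relaxation, the affine extension, and the long-wavelength vibrations.

Equation~(\ref{eq:QLV}) shows that the $b$-dependent exponents fitted in Ref.~\cite{CB} describe an intermediate frequency range. No finite value of $b$ produces an asymptotic $\omega^4$ law~\cite{Lerner} in these samples.

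Several questions remain open. The model is scalar, as in Ref.~\cite{CB}. We have not estimated the constants in Eq.~(\ref{eq:main}), so it does not give the accuracy of the theory at a particular small radius such as $R=2$. We do not claim that the condition $n\vk^7\gg1$ is optimal. For $\vk\to0$ at fixed $R$, we prove $E_0>0$ and the Debye law, but not $E_0\propto\vk$. Finally, weak convergence does not resolve the Rayleigh width of the phonon line, which vanishes on the scale used in Section~\ref{sec:IR}.

\section{Conclusion}

We have analyzed the correlated Wishart model with short-range bonds in the thermodynamic limit. Any positive excess of bonds makes it an elastic solid that obeys the Debye law. For $n\vk^7\gg1$, its static modulus agrees with the random matrix value to the accuracy~(\ref{eq:main}). The boson peak and the Ioffe-Regel crossover are thereby established for a three-dimensional model with local interactions. In a finite sample, the quasilocalized vibrations have the exponent $s=n-1$, which depends only on the number of atoms in a bond.

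\appendix

\section{Rigidity of a large cube}\label{app:cube}

We prove Eq.~(\ref{eq:rigid}). The comparison of a surface deficit of constraints with a bulk excess follows the idea of the cutting argument~\cite{WNW}.

Let $D=5\Lambda$. Let $Z$ be the space of displacements on $D+\mathcal B$ with $W(u;D)=0$. Two sites belong to the same \emph{class} if every $u\in Z$ takes equal values on them. A site $x\in D$ is \emph{loose} if the ball $x+\mathcal B$ meets more than one class. Let $X$ be the set of loose sites. If $X$ does not meet $3\Lambda$, then $\chi<\infty$.

\emph{Independence of loose bonds.} Let $Z_k\supset Z$ be the space defined without the main bond $k$. Given the other bonds, the restriction of $A_k$ to $Z_k$ has a density in the span of the restrictions of $\nabla_e$, $e\in k$. Almost surely, it is nonzero if this span is nonzero. If the span has dimension at least two, it is almost surely not a multiple of any of the finitely many functionals $u_x-u_y$.

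Suppose that $x_k$ is loose. The dimension is then at least two, since otherwise all $\nabla_e$, $e\in k$, would vanish on $Z$. If $x$ and $y$ are in one class, $u_x-u_y$ vanishes on the kernel $Z$ of $A_k$ in $Z_k$. It is thus a multiple of $A_k$ on $Z_k$, and the multiple must be zero. Hence any $u\in Z_k\setminus Z$ is constant on classes and stretches only bond $k$. It follows that the main bonds at loose sites are linearly independent on fields that are constant on classes. Any set of them meets at least as many classes as it has bonds.

\emph{Growth of the loose set.} For $0\le r\le\ell$, let $D_r$ be $3\Lambda$ enlarged by $r$ layers, and let $V(r)=|X\cap D_r|$. Take $r\le\ell-R$. The balls centered in $X\cap D_r$ meet at least $V(r)$ classes. Each of these classes has a site in $D_{r+R}$ adjacent to another class, and such a site is loose.

Let $\partial$ be the set of sites $x\in X\cap D_r$ that have a neighbor $y\in D_r\setminus X$. Then $x$ and $y$ are in one class. The set $x+[-R,R]^3$ with $x$ removed is connected, and it contains both $y$ and a site of another class. So the class of $x$ has a second loose site in $D_{r+R}$. A class with $j\ge1$ sites in $\partial$ therefore has at least $\max(j,2)\ge1+j/2$ loose sites there. Summing over classes gives
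\begin{equation}
    V(r+R)\ge V(r)+|\partial|/2.
\end{equation}
As long as $V(r)\le|D_r|/2$, the isoperimetric inequality in a cube gives $|\partial|\ge cV(r)^{2/3}$. If $V(0)>0$, then $V^{1/3}$ grows by a constant at each such step. We conclude that $\chi=\infty$ implies $|X|\ge T$, where $T=\lfloor c(\ell/R)^3\rfloor$.

\emph{Additional bonds.} The main bonds are linearly independent. Indeed, bond $k$ is the only one that contains $x_k+R{\bf e}_1$ among those whose centers have first coordinate at most that of $x_k$. The main bonds therefore leave $|D+\mathcal B|-|D|\le CR\ell^2$ zero modes.

Reveal the additional bonds one site at a time. At each step, choose an unexamined site that is loose with respect to the bonds known so far. With probability $\vk$ it carries a bond, which almost surely removes one zero mode. A site of $X$ is loose at every stage, so there are at least $|X|$ steps. If $|X|\ge T$, the first $T$ trials have at most $CR\ell^2$ successes. For $\ell\ge CR^4/\vk$ with a large enough constant, this number is below $\vk T/2$. The Chernoff bound gives $\Prob(|X|\ge T)\le e^{-\vk T/8}$, which is the first estimate in Eq.~(\ref{eq:rigid}).

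\emph{Size of $\chi$.} If $\chi<\infty$, then $\chi\le2/s_+$, where $s_+$ is the least nonzero singular value of the matrix of bonds centered in $D$. Fix the positions of the bonds. The rank almost surely has its generic value $j\le250\ell^3$. Some minor of order $j$ equals $m^{-j/2}P(\xi)$, where $P$ is a nonzero homogeneous polynomial of degree $j$. It has integer coefficients and degree at most one in each variable.

A bounded density implies $\langle|\alpha\xi+\beta|^{-1/2}\rangle\le C|\alpha|^{-1/2}$ for all real $\alpha$ and $\beta$. Integrating successively over the variables of one monomial gives $\langle|P|^{-1/2}\rangle\le C^j$. Thus, outside an event of probability $e^{-\ell}$, we have $|P|\ge e^{-C\ell^3}$ and all $|\xi|\le\ell$. All singular values are then at most $\ell^C$. The product of the nonzero ones is at least the magnitude of the minor. Hence $s_+\ge\exp(-C\ell^3\ln\ell)$, which gives the second estimate.

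\section{Displacements in soft regions}\label{app:soft}

We prove Eq.~(\ref{eq:Korn}) for fixed $R$ and $\vk$. For a large $\ell$, call a block bad if $\chi>\chi_*$. By Eq.~(\ref{eq:rigid}), we can choose $\chi_*\ge1$ so that $p\le2\exp(-c\vk\ell^3/R^3)$.

For an edge $e$, use the tiling centered at $e$. Let $S$ be the bad cluster of the central block, and let $j=|S|$. Put $r_e=C(1+j)\ell$, and let $W$ be the sum of $(A_k\cdot u)^2$ over bonds centered within $r_e$ of $e$. If $j=0$, then $|\nabla_eu|\le\chi_*W^{1/2}$. Otherwise, the outer shell is connected and has at most $26j$ blocks. After subtracting a constant, we have $|u|\le26j\chi_*W^{1/2}$ on this shell.

Let ${\bf e}$ be one of the six unit lattice vectors. The main bond $k$ centered at $y-R{\bf e}$ contains the site $y$ through a single edge, whose coefficient we call $\xi_k^{\bf e}$. All its other sites $y'$ satisfy $y'\cdot{\bf e}<y\cdot{\bf e}$. Solving Eq.~(\ref{eq:bond}) for $u_y$ gives
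\begin{equation}
    |u_y|\le T_k^{\bf e}\max\Big(W^{1/2},\max_{y'}|u_{y'}|\Big),\qquad
    T_k^{\bf e}=1+\frac{\sqrt m+2\sum_{e'\in k}|\xi_{ke'}|}{|\xi_k^{\bf e}|}.
\end{equation}
Iterating from an endpoint $x$ of $e$, we reach the outer shell in at most $j\ell$ steps. Let $H^{\bf e}$ be the largest product of factors $T_k^{\bf e}$ over all such sequences of at most $j\ell$ steps from $x$. Then $|u_x|\le26j\chi_*H_xW^{1/2}$, where $H_x=\min_{\bf e}H^{\bf e}$.

A single factor $T_k^{\bf e}$ has infinite mean, so it is essential to use all six directions. The six coefficients $\xi_k^{\bf e}$ of one bond are independent, and therefore $\langle\prod_{\bf e}(T_k^{\bf e})^{5/6}\rangle<\infty$. A sequence uses each bond at most once, and there are at most $n^{j\ell}$ sequences for each direction. For a nonrandom $j$ we obtain
\begin{equation}
    \langle H_x^5\rangle\le\Big\langle\prod_{\bf e}(H^{\bf e})^{5/6}\Big\rangle\le C_R^{j\ell},
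\end{equation}
where $C_R$ does not depend on $\ell$.

Thus $|\nabla_eu|\le Y_eW^{1/2}$ with $Y_e=26(1+j)\chi_*(H_x+H_{x'})$. Here $x$ and $x'$ are the endpoints of $e$, and $H_x=H_{x'}=1$ if $j=0$. Define $w_e=c\,r_e^{-4}Y_e^{-2}$. For every bond, the sum of $r_e^{-4}$ over the edges within distance $r_e$ of its center is at most $C\sum_x(1+|x|)^{-4}<\infty$. This gives the first part of Eq.~(\ref{eq:Korn}).

By H\"older's inequality and Eq.~(\ref{eq:Peierls}),
\begin{equation}
    \langle w_e^{-2}\rangle\le C\ell^8\chi_*^4\sum_{j\ge0}(1+j)^{12}\,C_R^{4j\ell/5}\,(Cp^{1/125})^{j/5}.
\end{equation}
Since $\ln(1/p)$ grows at least as $\ell^3$, the series converges for large $\ell$.

\section{Low eigenvalues of a large cube}\label{app:hom}

We prove Eq.~(\ref{eq:hom}) by the corrector method of homogenization theory~\cite{JKO}. As in Ref.~\cite{FHS}, a negative moment of the weights provides compactness. Constants here may depend on $R$, $\vk$, $t$, and the test functions.

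Let $\sigma_k^\alpha$ be the mean-square limit of $A_k\cdot(x_\alpha+\phi^\alpha)$ along a minimizing sequence in Eq.~(\ref{eq:E0}). This stationary stress is orthogonal to the extensions produced by every admissible $\phi$. Hence
\begin{equation}
    \sum_kA_{xk}\sigma_k^\alpha=0,\qquad
    \Big\langle\sum_{x_k=0}\sigma_k^\alpha\sigma_k^\beta\Big\rangle=\langle J_x^{\alpha\beta}\rangle=E_0\delta_{\alpha\beta},   \label{eq:stress}
\end{equation}
where $J_x^{\alpha\beta}=\sum_kA_{xk}\sigma_k^\alpha(x-x_k)_\beta$. The field $J$ has finite moments of every order below two.

\emph{Upper estimate.} For a smooth function $U$ with compact support in the open unit cube, take $u_x=U(x/\ell)+\ell^{-1}\sum_\alpha\partial_\alpha U(x/\ell)\phi_x^\alpha$. Then
\begin{equation}
    A_k\cdot u=\ell^{-1}\sum_\alpha\partial_\alpha U(x_k/\ell)\,A_k\cdot(x_\alpha+\phi^\alpha)+O(\ell^{-2}),
\end{equation}
where the remainder carries a stationary factor with finite moments. By the ergodic theorem, $\ell^{-3}|u|^2\to\int U^2$. The limit of $\ell^{-1}W(u;\Lambda)$ is arbitrarily close to $E_0\int|\nabla U|^2$ for nearly optimal $\phi^\alpha$. The min-max principle, applied to $i$-dimensional spaces of such $U$, gives the first part of Eq.~(\ref{eq:hom}).

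\emph{Lower estimate.} Suppose that $|u|^2=\ell^3$ and that the form~(\ref{eq:free}) is at most $C\ell$. Denoting averages over the cube by a bar, we have
\begin{equation}
    \overline{|\ell\nabla u|^{4/3}}\le\Big(\overline{w|\ell\nabla u|^2}\Big)^{2/3}\Big(\overline{w^{-2}}\Big)^{1/3},
\end{equation}
which stays bounded almost surely. By the Rellich-Kondrashov theorem, a subsequence of the rescaled fields converges to some $U$ in $L^r$ for every $r<12/5$.

Take a smooth vector field ${\bf f}$ with compact support in the open unit cube, and put $\pi_k=\sum_\alpha f_\alpha(x_k/\ell)\sigma_k^\alpha$. Summing over the bonds inside $\Lambda$, we get
\begin{equation}
    \ell^{-1}\sum_k(A_k\cdot u)^2\ge2\ell^{-2}\sum_k\pi_kA_k\cdot u-\ell^{-3}\sum_k\pi_k^2.   \label{eq:dual}
\end{equation}
The force balance in Eq.~(\ref{eq:stress}) allows us to replace $f_\alpha(x_k/\ell)$ by $f_\alpha(x_k/\ell)-f_\alpha(x/\ell)$ in the coefficient of $u_x$. A Taylor expansion then gives
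\begin{equation}
    \ell^{-2}\sum_k\pi_kA_k\cdot u=-\ell^{-3}\sum_{x,\alpha,\beta}u_x\,\partial_\beta f_\alpha(x/\ell)\,J_x^{\alpha\beta}+O(\ell^{-1}).
\end{equation}
Fix $2<r<12/5$. By the ergodic theorem, the rescaled field $J$ converges to its mean weakly in the dual space of $L^r$. The right side of Eq.~(\ref{eq:dual}) therefore tends to $E_0\int(2{\bf f}\cdot\nabla U-|{\bf f}|^2)$. Its supremum over ${\bf f}$ is $E_0\int|\nabla U|^2$.

Along any subsequence on which $\ell^2\lambda_i^-$ is bounded, apply this to the linear combinations of the first $i$ eigenvectors of the form~(\ref{eq:free}). Their limits remain orthonormal, so the min-max principle gives the second part of Eq.~(\ref{eq:hom}).

\section{Stiffness of a typical block}\label{app:block}

We prove Eq.~(\ref{eq:good}). The condition $\theta\le c$ implies that $R$ is large, $\vk\ge n^{-1/7}$, and $\theta\vk\ge n^{-1/4}\gg1/R$. A block is good if none of the exceptional events listed below occurs.

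\emph{Weighted ensemble.} Identify opposite faces of $3\Lambda$. Keep the bonds centered in $3\Lambda$ and their coefficients, so that bonds near the faces wrap around. Give bond $k$ the weight $\rho_k=\rho(x_k)$, where
\begin{equation}
    \rho(x)=\exp\big(-\mathrm{dist}_\infty(x,\Lambda)/R^2\big).
\end{equation}
On fields with zero mean on this torus, define
\begin{equation}
    \hat Y=\sum_k\rho_k\hat C_k=\sum_ey_e\nabla_e^T\nabla_e,\qquad X_k=\sqrt{\rho_k}\,\hat Y^{-1/2}A_k.
\end{equation}
By the Chernoff bound, every edge belongs to at least $(1-\theta)\vk m$ additional bonds, except with probability $C\ell^3e^{-\theta^2\vk m/2}$. Fix such positions of the bonds. Then $y_e\ge(1-C/R)(1+\vk-\theta\vk)\rho(x)$ for all $e$ within $3R$ of $x$.

The quantity $\nabla_e\hat Y^{-1}\nabla_e^T$ is the effective resistance across $e$ for conductances $y_e$. In a cube of $R^3$ sites with unit conductances, the resistances across its $3R^2(R-1)$ edges add up to $R^3-1$~\cite{Foster}. By symmetry, some edge of each direction has resistance at most $R/[3(R-1)]$. Place the cube so that this edge is $e$. Removing the rest of the network can only increase the resistance.

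Summing over the $3m$ edges of a bond, we find that the covariances $\hat C_k'$ of the columns $X_k$ satisfy
\begin{equation}
    \sum_k\hat C_k'=1,\qquad\Tr\hat C_k'\le\tau\equiv\frac1{1+\vk-2\theta\vk},\qquad\|\hat C_k'\|\le\delta\equiv\frac1m.
\end{equation}
The last bound follows from $y_e\ge\rho_k$ for $e\in k$. Note that $1-\tau\ge\vk/3$.

\emph{Spectral gap.} We use the following theorem of Bandeira, Boedihardjo, and van Handel (Sec.~2.1 of Ref.~\cite{BBH}). Let $H=H_0+\sum_ig_iH_i$ be a symmetric $d\times d$ matrix with independent standard Gaussian $g_i$. Let $H_{\rm free}=H_0\otimes1+\sum_iH_i\otimes s_i$, where $s_i$ are free semicircular elements. Put $\sigma^2=\|\sum_iH_i^2\|$, and let $\upsilon^2$ be the norm of the covariance matrix of the elements of $H$. Then, with probability at least $1-e^{-t^2}$, the spectrum of $H$ lies within
\begin{equation}
    \Delta=C\big(\sqrt{\upsilon\sigma}\,\ln^{3/4}d+\upsilon t\big)
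\end{equation}
of the spectrum of $H_{\rm free}$.

We put $s_0=1-\sqrt\tau\ge\vk/6$ and take
\begin{equation}
    H=\begin{pmatrix}s_0&\hat X^T\\ \hat X&-s_0\end{pmatrix}.
\end{equation}
Here $\sigma=1$, $\upsilon^2\le2\delta$, and $d\le81\ell^3$. For $t=n^{1/4}$ we have $\Delta\le Cn^{-1/4}\ln n\le s_0/4$.

Write $\hat X^T=\sum_ig_iB_i$, and represent $s_i=l_i+l_i^*$ with $l_i^*l_j=\delta_{ij}$. The operator $\sum_iB_i\otimes l_i$ is an isometry, because $\sum_iB_i^TB_i=1$. The squared norm of $\sum_iB_i\otimes l_i^*$ is $\|\sum_iB_iB_i^T\|\le\tau$. Thus $\hat X_{\rm free}\hat X_{\rm free}^*\ge s_0^2$. Taking a Schur complement shows that $H_{\rm free}$ has no spectrum in $(-\sqrt2s_0,s_0)$.

Each eigenvalue $\mu$ of $\hat X\hat X^T$ gives an eigenvalue $-(s_0^2+\mu)^{1/2}$ of $H$. Therefore, except with probability $e^{-\sqrt n}$,
\begin{equation}
    \hat X\hat X^T\ge s_0^2/4\ge c\vk^2.   \label{eq:gap}
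\end{equation}

\emph{Compliance.} The gap alone gives a stiffness of order $\vk^2$. To obtain the sharp value, put $\eta=\theta\vk^2$ and $\hat G=(\hat X\hat X^T+\eta)^{-1}$. Let $v$ be a unit eigenvector of $\langle\hat G\rangle$ with the largest eigenvalue $G_*$. Equations~(\ref{eq:IBP})--(\ref{eq:VarQ}), together with $\langle|\hat Gv|^2\rangle\le G_*/\eta$, give
\begin{equation}
    G_*\min_k\langle Q_k\rangle\le1-\eta G_*+\frac{2\sqrt{\delta G_*}}\eta\le1+\zeta,\qquad
    \zeta=\frac\delta{\eta^3}\le C\theta\vk.
\end{equation}
Let $\hat G_k$ be the resolvent without column $k$. Then $Q_k=1/(1+X_k^T\hat G_kX_k)$. The difference $\hat G_k-\hat G$ has rank one and norm at most $1/\eta$. Jensen's inequality gives $1/\langle Q_k\rangle\le1+\tau G_*+\delta/\eta$. Hence $G_*\le(1+\zeta)(1+\zeta+\tau G_*)$, and so $G_*\le(1+C\theta)/(1-\tau)$.

For a fixed vector $f$, we have
\begin{equation}
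    |d(f^T\hat Gf)|\le2|\hat Gf|\,|\hat X^T\hat Gf|\,\|d\hat X\|\le2\eta^{-1/2}(f^T\hat Gf)\,\|d\hat X\|.
\end{equation}
So $\ln f^T\hat Gf$ is a Lipschitz function of the Gaussian variables with constant $2\sqrt{\delta/\eta}$. Its mean is at most $\ln(G_*|f|^2)$. By Gaussian concentration, it exceeds this value by more than $\theta$ with probability at most $e^{-\theta^2\eta/(8\delta)}\le\exp(-cn^{1/4})$. By Eq.~(\ref{eq:gap}), $(\hat X\hat X^T)^{-1}\le(1+C\theta)\hat G$. Outside the exceptional events,
\begin{equation}
    f^T(\hat X\hat X^T)^{-1}f\le(1+C\theta)\frac{|f|^2}{1-\tau}.   \label{eq:compl}
\end{equation}

Choose $f$ so that $F(u)=f^T\hat Y^{1/2}u$. The $\ell^3$ edges entering $F$ have $y_e\ge1/\tau$, so $|f|^2\le\tau\ell^3$. Let $W_\rho=|\hat X^T\hat Y^{1/2}u|^2=\sum_k\rho_k(A_k\cdot u)^2$, evaluated on the torus. Since $\tau/(1-\tau)=1/(\vk-2\theta\vk)$, Eqs.~(\ref{eq:compl}) and~(\ref{eq:gap}) give
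\begin{equation}
    F^2\le(1+C\theta)\frac{\ell^3}\vk W_\rho,\qquad
    (\osc_{\Lambda^+}u)^2\le C\ell\,u^T\hat Yu\le\frac{C\ell}{\vk^2}W_\rho\le\ell^2W_\rho.   \label{eq:torus}
\end{equation}

\emph{Removal of the periodic boundary.} Apply Eq.~(\ref{eq:torus}) to the restriction of an arbitrary field to $3\Lambda$. Only the wrapped bonds differ from the true ones, and their weights are at most $C\exp(-R^{21})$.

Divide $3\Lambda$ into cubes of side $R^5\ge CR^4/\vk$. By Eq.~(\ref{eq:rigid}), except with probability $C\ell^3e^{-R^5}$, all these cubes have $\chi\le\exp(R^{20})$ and all coefficients satisfy $|\xi|\le\ell$. Then
\begin{equation}
    \osc_{3\Lambda}u\le C\ell\exp(R^{20})\,W(u;5\Lambda)^{1/2}.
\end{equation}
The wrapped bonds therefore contribute to $W_\rho$ at most
\begin{equation}
    \ell^C\exp(2R^{20}-R^{21})\,W(u;5\Lambda)\le\ell^{-1}W(u;5\Lambda).
\end{equation}
Thus $W_\rho\le W_\psi$ with $\psi=\rho\,1_{3\Lambda}+\ell^{-1}1_{5\Lambda}$. This weight satisfies $\sum_x\psi(x)\le\ell^3+CR^2\ell^2\le(1+\theta)\ell^3$. All exceptional events depend only on bonds centered in $5\Lambda$, and their total probability is at most $\exp(-cn^{1/4})$. This proves Eq.~(\ref{eq:good}).

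\end{document}
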